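\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Greedy}{\textsc{Greedy}}

\title{Optimal Online Load Balancing of Unit Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unit jobs arrive online, each with a set of permissible servers, and the goal is to minimize the sum of the squared loads. On identical servers, the competitive ratio of the greedy algorithm has been known since 2006 to lie between $4$ and about $4.055$, and its value has remained open. We determine it. It is the threshold $\gamma_2\approx 4.021$ of an explicit recurrence, and no deterministic algorithm does better. The same recurrence gives the optimal deterministic ratio for every superlinear convex cost. For the sum of $p$-th powers, with $p\ge2$ an integer, we also show that the optimal randomized ratio is exactly $p^p$, even on related servers, while the optimal deterministic ratio on identical servers satisfies $p^p<\gamma_p\le(1+o(1))p^p$.
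\end{abstract}

\section{Introduction}

In the problem of Load Balancing with unit jobs, we are given a bipartite graph between servers and jobs. Every job has to be assigned to one of its neighbors, called its \emph{permissible} servers. If server $i$ receives $L_i$ jobs, the assignment costs $\sum_i c(L_i)$, where $c$ is a fixed convex function. The most studied choice is $c(k)=k^2$. This is the total latency when every job suffers a delay equal to the load of its server.

In the online version, the jobs are revealed one at a time and each must be assigned irrevocably on arrival. Azar, Naor and Rom~\cite{ANR} studied this model for the maximum load, and Awerbuch et al.~\cite{AAGKKV} began the study of the costs $c(k)=k^p$. The natural algorithm is \Greedy, which sends every job to a least loaded permissible server. \Greedy{} also describes selfish users who enter one after another. Its competitive ratio is therefore the approximation ratio of \emph{one-round walks} from the empty state in singleton congestion games with identical resources.

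For several more general models, tight bounds are known. For jobs of arbitrary sizes on unrelated servers, Caragiannis~\cite{Car} showed that the optimal deterministic ratio for $c(k)=k^p$ is $(2^{1/p}-1)^{-p}$, which is of order $(p/\ln 2)^p$. For unit jobs on related servers, where the cost is $\sum_i a_iL_i^2$, the ratio of the greedy algorithm is exactly $17/3$~\cite{STZ,CFKKM}. Less is known about randomized algorithms. For $p=2$ and unrelated servers, the ratio $5$ of~\cite{Car} was recently improved to $4.9843$~\cite{BK} and then to $4.69$~\cite{HPYZ}.

\medskip
\noindent\textbf{Identical servers.} The basic case of unit jobs, identical servers and quadratic cost has resisted a tight analysis. Suri, T\'oth and Zhou~\cite{STZ} proved that \Greedy{} is $(2+\sqrt5)$-competitive. Caragiannis, Flammini, Kaklamanis, Kanellopoulos and Moscardelli~\cite{CFKKM} improved this to $1+\frac23\sqrt{21}\approx4.055$, gave a lower bound of $4$, and left the gap open. Bil\`o and Vinci~\cite{BV} extended their instances to general latency functions and raised the lower bound slightly, to about $4.0009$. To the best of our knowledge, these are the best previous bounds. We close the gap, for all convex costs at once.

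Call $c:\mathbb Z_{\ge0}\to\mathbb R$ a \emph{cost function} if it is convex, $c(0)=0$, $c(1)>0$ and $c(k)/k\to\infty$. Write $\Delta(k):=c(k+1)-c(k)$. For $\gamma>0$, consider the recurrence
\begin{equation}\label{eq:rec}
G_0=0,\qquad G_{k+1}=G_k+\min_{m\in\{1,2,\dots\}}\frac{\gamma\,c(m)+G_k}{m}-\Delta(k),
\end{equation}
stopped at its first negative term. We say that $\gamma$ is \emph{admissible} if there is no negative term.

\begin{theorem}[Deterministic Algorithms]\label{thm:det}
Let $c$ be a cost function. If $\gamma$ is admissible, then \Greedy{} is $\gamma$-competitive, however ties are broken. If $\gamma$ is not admissible, then no deterministic algorithm is $\gamma$-competitive.
\end{theorem}

Thus \Greedy{} is an optimal deterministic algorithm, and its ratio is the least admissible number (or $\infty$, if there is none). We denote this ratio by $\gamma_p$ when $c(k)=k^p$.

\begin{theorem}[Polynomial Costs]\label{thm:value}
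We have $4.0205<\gamma_2\le4.021$. Moreover, for all integers $p\ge2$,
\[
p^p<\gamma_p\le\Bigl(1+O\Bigl(\frac{\log^2p}{p}\Bigr)\Bigr)\,p^p .
\]
\end{theorem}

In terms of the $\ell_p$ norm of the loads, the ratio of \Greedy{} is therefore $p+o(1)$, compared with about $p/\ln2$ for general jobs. For randomized algorithms the answer has a closed form.

\begin{theorem}[Randomized Algorithms]\label{thm:rand}
Let $p\ge2$ be an integer. For unit jobs and the cost $\sum_ia_iL_i^p$, with arbitrary weights $a_i>0$, there is a $p^p$-competitive randomized algorithm. No randomized algorithm has a smaller ratio, even if all the weights are equal.
\end{theorem}

For $p=2$ on related servers, this replaces the bound $4.69$ inherited from~\cite{HPYZ} by the optimal bound $4$. On identical servers, the three theorems show that randomization helps for every integer $p\ge2$, but by a factor that tends to $1$.

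\subsection{Brief overview}

Section~\ref{sec:prelim} fixes the notation and describes a linear program that bounds the ratio of \Greedy. Section~\ref{sec:tech} outlines the proofs and their relation to earlier work. Theorems~\ref{thm:det} and~\ref{thm:value} are proved in Section~\ref{sec:det}, and Theorem~\ref{thm:rand} in Section~\ref{sec:rand}.

\section{Preliminaries}\label{sec:prelim}

We write $\ALG$ for the cost of the online algorithm and $\OPT$ for the least cost of an assignment. An algorithm is \emph{$\gamma$-competitive} if $\E[\ALG]\le\gamma\cdot\OPT$ on every instance. The instance does not depend on the random choices of the algorithm. Our hard instances can be scaled up, so allowing an additive constant would change none of the results.

For $\gamma>0$ and $x\ge0$, let
\[
\psi_\gamma(x):=\min_{m\in\{1,2,\dots\}}\frac{\gamma\,c(m)+x}{m},
\]
so that \eqref{eq:rec} reads $G_{k+1}=G_k+\psi_\gamma(G_k)-\Delta(k)$. The minimum exists because $c(m)/m\to\infty$. For $m\ge1$, let $b_m:=m\Delta(m-1)-c(m)$. Note that $b_1=0$ and $b_{m+1}=m\Delta(m)-c(m)$.

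\begin{lemma}\label{lem:psi}
The following statements hold.
\begin{enumerate}
\item[(a)] The function $\psi_\gamma$ is positive and increasing. It satisfies $\psi_{t\gamma}(tx)=t\,\psi_\gamma(x)$ for $t>0$, and $\psi_{\gamma+\gamma'}(x+x')\ge\psi_\gamma(x)+\psi_{\gamma'}(x')$.
\item[(b)] If $\gamma b_m\le x\le\gamma b_{m+1}$, then $m$ attains the minimum in $\psi_\gamma(x)$.
\item[(c)] If $\gamma$ is admissible, then the sequence $(G_k)$ is nondecreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\psi$ is a minimum of linear functions of $(\gamma,x)$ with positive coefficients.

For (b), the term with index $j$ is at most the term with index $j+1$ if $x\le\gamma b_{j+1}$, and at least that term if $x\ge\gamma b_{j+1}$. Also, $b_{j+1}-b_j=j(\Delta(j)-\Delta(j-1))\ge0$. So the terms are nonincreasing up to index $m$ and nondecreasing after it.

For (c), suppose that $G_{k+1}<G_k$. Since $\psi_\gamma$ and $\Delta$ are nondecreasing,
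\[
G_{k+2}-G_{k+1}=\psi_\gamma(G_{k+1})-\Delta(k+1)\le\psi_\gamma(G_k)-\Delta(k)=G_{k+1}-G_k .
\]
By induction, every later step lowers the sequence by at least $G_k-G_{k+1}$. It eventually becomes negative, a contradiction.
\end{proof}

\subsection{Primal and Dual programs for the greedy algorithm}

Fix an instance, a run of \Greedy{} and an optimal assignment. Let $n_{k,m}$ be the number of servers with final load $k$ under \Greedy{} and load $m$ in the optimum. Say that a job has \emph{level} $j$ if \Greedy{} puts it on a server that already holds exactly $j$ jobs. When a job of level $j$ arrives, all its permissible servers have load at least $j$. This includes its server in the optimum. Counting the jobs of level at least $j$, and scaling so that $\OPT=1$, we see that $\ALG/\OPT$ is at most the value of the following primal program in nonnegative variables $n_{k,m}$.
\begin{align*}
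\text{Maximize}\quad&\sum_{k,m}c(k)\,n_{k,m}\\
\text{subject to}\quad&\sum_{k,m}c(m)\,n_{k,m}=1,\qquad
\sum_{k\ge j}\sum_m(k-j-m)\,n_{k,m}\le0\quad\text{for all }j\ge0 .
\end{align*}
The dual is most easily written in terms of the partial sums $f(0),f(1),\dots$ of the multipliers of the inequalities. It asks for the least $\gamma$ for which some nonnegative nondecreasing sequence $f$ satisfies
\begin{equation}\label{eq:dual}
c(k)+m\,f(k)\le\gamma\,c(m)+\sum_{j<k}f(j)\qquad\text{for all integers }k,m\ge0 .
\end{equation}
We only need weak duality, which has a direct proof.

\begin{claim}\label{clm:weak}
If a nondecreasing sequence $f$ satisfies \eqref{eq:dual}, then \Greedy{} is $\gamma$-competitive.
\end{claim}
\begin{proof}
Let $L_i$ and $m_i$ be the loads of server $i$ under \Greedy{} and in the optimum. Charge every job of level $j$ the price $f(j)$. The total charge is $\sum_i\sum_{j<L_i}f(j)$. A job that the optimum puts on server $i$ has level at most $L_i$, so the total charge is at most $\sum_im_if(L_i)$. Summing \eqref{eq:dual} with $(k,m)=(L_i,m_i)$ over all the servers now gives $\ALG\le\gamma\cdot\OPT$.
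\end{proof}

\section{Techniques}\label{sec:tech}

The earlier upper bounds~\cite{STZ,CFKKM} rest on inequalities over pairs of integers, in the spirit of \eqref{eq:dual}, with prices given by a low-degree polynomial. The linear programming view of such proofs was developed by Bil\`o~\cite{Bilo}. We place no restriction on the form of $f$. Given $f(0),\dots,f(k-1)$, we take $f(k)$ to be the largest price that \eqref{eq:dual} allows. The number $G_k$ is then the surplus that a server of load $k$ has collected over its cost. Level-by-level choices of dual variables have also been used to design taxes in congestion games~\cite{PCFM} and to find the tight ratio for online matching in degree-$2$ graphs~\cite{BCH}.

Two observations make this choice optimal. If the surplus never runs out, then the prices are automatically monotone, and so they form a dual solution. If it does run out, then the constraints that were tight along the way specify a hard instance. This instance has the layered shape used in~\cite{CFKKM,BV}; the recurrence supplies the sizes of the layers.

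Admissibility is a condition on infinitely many terms. To evaluate $\gamma_2$, we trap the recurrence using a relaxation that has an exact quadratic solution. For general $p$, we cut the recurrence into blocks of $p$ steps, on which it can be summed.

The randomized algorithm is a load balancing version of \textsc{Ranking}~\cite{KVV}. For equal weights it is the algorithm of Azar, Naor and Rom~\cite{ANR}. Weights are handled by perturbed prices, as in~\cite{AGKM}. Its analysis uses the critical threshold argument of Devanur, Jain and Kleinberg~\cite{DJK}.

\section{Deterministic Load Balancing}\label{sec:det}

\subsection{Lower Bound}

\begin{theorem}\label{thm:detlb}
If $\gamma$ is not admissible, then for every deterministic algorithm there is an instance with $\ALG>\gamma\cdot\OPT$.
\end{theorem}
\begin{proof}
Let $G_K$ be the first negative term of \eqref{eq:rec}. For $k<K$, let $m_k$ attain the minimum in $\psi_\gamma(G_k)$. Define integers
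\[
A_0:=\prod_{k<K}(m_k+1),\qquad A_{k+1}:=\frac{m_k}{m_k+1}\,A_k .
\]
The instance has a set $S_0$ of $A_0$ servers and proceeds in phases $k=0,\dots,K-1$. At the start of phase $k$ there is a set $S_k$ of $A_k$ active servers. In this phase, $A_{k+1}$ jobs arrive, each with permissible set $S_k$. After they are assigned, $S_{k+1}$ is chosen to consist of $A_{k+1}$ most loaded servers of $S_k$. The other servers of $S_k$ retire.

Exactly $A_k-A_{k+1}=A_{k+1}/m_k$ servers retire after phase $k$. Offline, we can give each of them $m_k$ jobs of that phase. Hence
\begin{equation}\label{eq:opt}
\OPT\le\sum_{k<K}A_{k+1}\,\frac{c(m_k)}{m_k}.
\end{equation}

We claim that, at the start of phase $k$, the algorithm has total load at least $kA_k$ on $S_k$. This is clear for $k=0$. If it holds for $k$, then $S_k$ has total load at least $kA_k+A_{k+1}$ after the phase. If every server of $S_{k+1}$ has load at least $k+1$, we are done. Otherwise every retiring server has load at most $k$. The total load on $S_{k+1}$ is then at least
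\[
kA_k+A_{k+1}-k(A_k-A_{k+1})=(k+1)A_{k+1},
\]
which proves the claim.

All the jobs of phases $k,\dots,K-1$ are assigned inside $S_k$. So the final loads satisfy
\[
\sum_i\max\{L_i-k,0\}\ \ge\ \sum_{i\in S_k}(L_i-k)\ \ge\ \sum_{j=k}^{K-1}A_{j+1}\qquad(0\le k<K).
\]
With the convention $\Delta(-1)=0$, we have $c(L)=\sum_{k\ge0}(\Delta(k)-\Delta(k-1))\max\{L-k,0\}$, and the coefficients are nonnegative. Therefore
\begin{equation}\label{eq:alg}
\ALG\ge\sum_{k<K}\bigl(\Delta(k)-\Delta(k-1)\bigr)\sum_{j=k}^{K-1}A_{j+1}=\sum_{k<K}A_{k+1}\,\Delta(k).
\end{equation}

Finally, multiply \eqref{eq:rec} by $A_{k+1}$. Since $A_{k+1}(1+1/m_k)=A_k$, we get
\[
A_{k+1}G_{k+1}-A_kG_k=A_{k+1}\Bigl(\gamma\,\frac{c(m_k)}{m_k}-\Delta(k)\Bigr).
\]
Summing over $k<K$ and using \eqref{eq:opt} and \eqref{eq:alg} gives $\gamma\cdot\OPT-\ALG\le A_KG_K<0$.
\end{proof}

Against \Greedy{} with adversarial tie-breaking, two permissible servers per job are enough. Fix the sets $S_k$ in advance. Give each job of phase $k$ its own server of $S_{k+1}$ and one retiring server, using every retiring server $m_k$ times. Both choices have load $k$, and breaking every tie towards $S_{k+1}$ gives equality in \eqref{eq:alg}.

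\subsection{Upper Bound}

\begin{theorem}\label{thm:detub}
If $\gamma$ is admissible, then \Greedy{} is $\gamma$-competitive.
\end{theorem}
\begin{proof}
Set $f(k):=\psi_\gamma(G_k)$. This sequence is nondecreasing by parts (a) and (c) of Lemma~\ref{lem:psi}. Summing \eqref{eq:rec} gives $G_k=\sum_{j<k}f(j)-c(k)$, so \eqref{eq:dual} says that
\[
m\,f(k)\le\gamma\,c(m)+G_k .
\]
For $m\ge1$ this follows from the definition of $\psi_\gamma$. For $m=0$ it is admissibility. Claim~\ref{clm:weak} completes the proof.
\end{proof}

Theorems~\ref{thm:detlb} and~\ref{thm:detub} together prove Theorem~\ref{thm:det}. In particular, for $c(k)=k^p$, a number $\gamma$ is admissible if and only if $\gamma\ge\gamma_p$. The rest of this section proves Theorem~\ref{thm:value}.

\subsection{The ratio for quadratic cost}

Let $c(k)=k^2$, so that $\Delta(k)=2k+1$ and $b_m=m(m-1)$. For $\gamma>4$, let $\rho\in(0,1)$ be the solution of $\rho+1/\rho=\gamma-2$, and put
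\[
Q_k:=\rho\Bigl(k+\frac{1+\rho}{2}\Bigr)^2 .
\]
The next lemma lets us decide admissibility from finitely many terms.

\begin{lemma}\label{lem:tail}
Let $\gamma>4$, and suppose that $G_0,\dots,G_K\ge0$. If $G_K\ge Q_K$, then $\gamma$ is admissible. If $G_K+\gamma/4<Q_K$, then $\gamma$ is not admissible.
\end{lemma}
\begin{proof}
For $x\ge0$, choose $m\ge1$ with $\gamma m(m-1)\le x\le\gamma m(m+1)$. By Lemma~\ref{lem:psi}(b), $\psi_\gamma(x)=\gamma m+x/m$. The square of this number is $4\gamma x+(\gamma m-x/m)^2$, and $|\gamma m-x/m|\le\gamma$. Hence
\[
2\sqrt{\gamma x}\ \le\ \psi_\gamma(x)\ \le\ 2\sqrt{\gamma(x+\gamma/4)} .
\]
Consider the increasing map $R_k(x):=x+2\sqrt{\gamma x}-(2k+1)$, and let $G'_k:=G_k+\gamma/4$. As long as $G_k\ge0$, the two bounds give
\[
G_{k+1}\ge R_k(G_k)\qquad\text{and}\qquad G'_{k+1}\le R_k(G'_k).
\]
Since $\gamma\rho=(1+\rho)^2$, we also have
\[
R_k(Q_k)-Q_k=(1+\rho)(2k+1+\rho)-(2k+1)=\rho(2k+2+\rho)=Q_{k+1}-Q_k .
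\]
So $Q_{k+1}=R_k(Q_k)$. If $G_K\ge Q_K$, then $G_k\ge Q_k>0$ for all $k\ge K$, and $\gamma$ is admissible.

Now suppose that $G'_K<Q_K$ and that $\gamma$ is admissible. Let $e_k:=Q_k-G'_k$. Whenever $e_k>0$,
\[
e_{k+1}\ge e_k+2\sqrt\gamma\Bigl(\sqrt{Q_k}-\sqrt{G'_k}\Bigr)\ge e_k\Bigl(1+\sqrt{\gamma/Q_k}\Bigr)\ge e_k\Bigl(1+\frac{1+1/\rho}{k+1}\Bigr).
\]
Thus $e_k=\Omega(k^{1+1/\rho})$. As $1+1/\rho>2$, this contradicts $e_k\le Q_k=O(k^2)$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{rrrr@{\qquad\quad}rrrr}
\toprule
$k$&$m_k$&$\gamma=4.021$&$\gamma=4.0205$&$k$&$m_k$&$\gamma=4.021$&$\gamma=4.0205$\\
&&$G_k\ge$&$G_k\le$&&&$G_k\ge$&$G_k\le$\\
\midrule
1&1&3.0210&3.0205&13&6&167.7017&167.6135\\
2&1&7.0630&7.0615&14&7&192.7779&192.6721\\
3&2&13.1470&13.1435&15&7&219.4646&219.3402\\
4&2&20.7625&20.7563&16&8&247.9636&247.8181\\
5&3&30.1857&30.1755&17&8&278.1270&277.9594\\
6&3&41.3106&41.2955&18&9&310.0608&309.8684\\
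7&4&54.1438&54.1222&19&9&343.7010&343.4828\\
8&4&68.7637&68.7348&20&10&379.0790&378.8321\\
9&5&85.0386&85.0005&21&10&416.1969&415.9204\\
10&5&103.1513&103.1031&22&11&455.0265&454.7175\\
11&6&122.8865&122.8263&23&11&495.6235&495.2810\\
12&6&144.4935&144.4204&24&&537.9111&537.5321\\
\bottomrule
\end{tabular}
\caption{The recurrence for $c(k)=k^2$, starting from $G_1=\gamma-1$. An entry $x$ in row $k$ satisfies $\gamma m_k(m_k-1)\le x\le\gamma m_k(m_k+1)$. The next entry is $(1+1/m_k)x+\gamma m_k-(2k+1)$, rounded down for $\gamma=4.021$ and up for $\gamma=4.0205$.}
\label{tab:values}
\end{table}

\begin{claim}\label{clm:two}
We have $4.0205<\gamma_2\le4.021$.
\end{claim}
\begin{proof}
The map $x\mapsto x+\psi_\gamma(x)$ is increasing, so the rounded values in Table~\ref{tab:values} bound $G_k$ in the stated directions.

For $\gamma=4.021$ we have $\rho<0.86521$. Hence $Q_{24}<537.85<G_{24}$, and $\gamma$ is admissible by Lemma~\ref{lem:tail}.

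For $\gamma=4.0205$ we have $\rho>0.8667$, and hence $Q_{24}>538.8$. If $\gamma$ were admissible, the table would give $G_{24}+\gamma/4<538.54<Q_{24}$, contradicting Lemma~\ref{lem:tail}.
\end{proof}

\subsection{The ratio for higher powers}

Let $c(k)=k^p$, where $p\ge2$ is an integer. For $m\ge1$, \emph{block $m$} consists of the $p$ steps $k=p(m-1),\dots,pm-1$. We first compute what happens in block $m$ if the minimum in \eqref{eq:rec} is replaced by its $m$-th term. When $m$ is clear from the context, we write $q:=1+1/m$.

\begin{lemma}\label{lem:block}
For every $m\ge1$ there are numbers $w_m>0$ and $\theta_m>1$, independent of $\gamma$, with the following property. Let $\varepsilon\in\{0,1\}$, and define
\begin{equation}\label{eq:lin}
\ell_{p(m-1)}:=\gamma b_m,\qquad \ell_{k+1}:=\ell_k+\frac{\gamma m^p+\ell_k}{m}-\varepsilon\Delta(k)\quad\text{for $k$ in block $m$}.
\end{equation}
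Then $\ell_{pm}=\gamma b_{m+1}+w_m(\gamma-\varepsilon\theta_mp^p)$. Moreover, $\theta_m\le\exp\bigl(\frac{p}{8(m-1)^2}\bigr)$ for $m\ge2$.
\end{lemma}
\begin{proof}
Let $D:=q(1-1/m)=1-1/m^2$, and define
\[
z_i:=q^i\Bigl(1-\frac{i}{pm}\Bigr)^p,\qquad Z:=\sum_{i=0}^{p-1}z_i,\qquad W:=\sum_{i=0}^{p-1}D^i=m^2(1-D^p).
\]
Here $0^0=1$. Note that $z_0=1$ and $z_p=D^p$.

The quantity $\ell_k+\gamma m^p$ starts at $\gamma m\Delta(m-1)$. Each step multiplies it by $q$ and then subtracts $\varepsilon\Delta(k)$. Since $b_{m+1}+m^p=m\Delta(m)$,
\[
\ell_{pm}-\gamma b_{m+1}=\gamma m\bigl(q^p\Delta(m-1)-\Delta(m)\bigr)-\varepsilon\sum_{i=0}^{p-1}q^i\Delta(pm-1-i).
\]
We have $q^p\Delta(m-1)-\Delta(m)=m^p(1-D^p)$, so the first term equals $\gamma m^{p-1}W$. The sum equals
\[
(pm)^p\sum_{i=0}^{p-1}\Bigl(z_i-\frac{z_{i+1}}{q}\Bigr)=(pm)^p\Bigl(Z-\frac{Z-1+D^p}{q}\Bigr)=p^pm^{p-1}\,\frac{mZ+W}{m+1}.
\]
This proves the formula, with $w_m:=m^{p-1}W$ and $\theta_m:=\frac{mZ+W}{(m+1)W}$.

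By Bernoulli's inequality, $1-\frac{i}{pm}>(1-\frac1m)^{i/p}$ for $0<i<p$. Thus $z_i>D^i$ for these $i$, and so $1<\theta_m<Z/W$. For $m\ge2$, the function $g(t):=\ln(1-t/m)$ satisfies $|g''|\le(m-1)^{-2}$ on $[0,1]$. It therefore exceeds its chord by at most $\frac1{8(m-1)^2}$. Hence
\[
\ln\frac{z_i}{D^i}=p\Bigl(g\Bigl(\frac ip\Bigr)-\frac ip\,g(1)\Bigr)\le\frac{p}{8(m-1)^2},
\]
which gives the bound on $\theta_m$.
\end{proof}

The inequality $\theta_m>1$ gives the separation from $p^p$.

\begin{claim}\label{clm:strict}
We have $\gamma_p>p^p$.
\end{claim}
\begin{proof}
Suppose that $\gamma=p^p$ is admissible, and let $e_m:=\gamma b_m-G_{p(m-1)}$. In block $m$, bound the minimum in \eqref{eq:rec} by its $m$-th term. Comparing with \eqref{eq:lin} for $\varepsilon=1$ gives $\ell_{k+1}-G_{k+1}\ge q(\ell_k-G_k)$. By Lemma~\ref{lem:block},
\[
e_{m+1}\ge\Bigl(\frac{m+1}{m}\Bigr)^pe_m+w_m(\theta_m-1)p^p .
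\]
As $e_1=0$, we get $e_2>0$ and $e_m\ge e_2(m/2)^p$ for $m\ge2$. Now $b_m=(p-1)m^p+O(m^{p-1})$, and $(G_k)$ is nondecreasing. It follows that
\[
\lambda:=\limsup_{k\to\infty}\frac{G_k}{k^p}\le p-1-\frac{e_2}{(2p)^p}<p-1 .
\]

On the other hand, fix $t\in(0,1)$ and use the term $m=\lceil tk/p\rceil$ in \eqref{eq:rec}. As $k\to\infty$,
\[
G_{k+1}-G_k\le p^pm^{p-1}+\frac{G_k}{m}-\Delta(k)\le\Bigl(t^{p-1}+\frac{\lambda}{t}-1+o(1)\Bigr)\,pk^{p-1}.
\]
Summing over $k$ gives $\lambda\le t^{p-1}+\lambda/t-1$, that is, $\lambda\ge t\,\frac{1-t^{p-1}}{1-t}$. Letting $t\to1$ gives $\lambda\ge p-1$, a contradiction.
\end{proof}

For the upper bound, we pay for the early and the late blocks separately.

\begin{definition}
Let $\gamma>0$ and let $d=(d_k)_{k\ge0}$ be a nonnegative sequence. The \emph{trajectory} of $(\gamma,d)$ is given by $x_0=0$ and $x_{k+1}=x_k+\psi_\gamma(x_k)-d_k$. The pair is \emph{safe} if its trajectory never becomes negative.
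\end{definition}

So $\gamma$ is admissible exactly when $(\gamma,\Delta)$ is safe. If $(\gamma,d)$ and $(\gamma',d')$ are safe, then so is $(\gamma+\gamma',d+d')$. Indeed, by Lemma~\ref{lem:psi}(a) and induction, its trajectory is at least the sum of the two trajectories.

\begin{claim}\label{clm:cross}
Suppose that $d_k=\varepsilon\Delta(k)$ throughout block $m$, where $\varepsilon\in\{0,1\}$ and $\gamma\ge\varepsilon\theta_mp^p$. If the trajectory of $(\gamma,d)$ satisfies $x_{p(m-1)}\ge\gamma b_m$, then, with $\ell_k$ as in \eqref{eq:lin},
\[
x_k\ge\min\{\ell_k,\gamma b_{m+1}\}\ge\gamma b_m\qquad\text{for }p(m-1)\le k\le pm .
\]
Moreover, $x_{pm}\ge\gamma b_{m+1}$.
\end{claim}
\begin{proof}
Lemma~\ref{lem:block} gives $\ell_{pm}\ge\gamma b_{m+1}$. Since $\Delta$ is increasing, $\ell_{k+2}-\ell_{k+1}\le q(\ell_{k+1}-\ell_k)$. So once $\ell$ decreases, it decreases until the end of the block. It therefore never drops below its initial value $\gamma b_m$.

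We prove the bound on $x_k$ by induction. If $\ell_k\le\gamma b_{m+1}$, then $x_k\ge\ell_k$, and $m$ attains the minimum in $\psi_\gamma(\ell_k)$. Hence $x_{k+1}\ge\ell_{k+1}$. Otherwise $x_k\ge\gamma b_{m+1}$, and
\[
\psi_\gamma(x_k)\ge\psi_\gamma(\gamma b_{m+1})=\gamma\Delta(m)\ge\varepsilon\bigl((pm+p)^p-(pm)^p\bigr)\ge d_k .
\]
Hence $x_{k+1}\ge x_k\ge\gamma b_{m+1}$. The last assertion is the case $k=pm$.
\end{proof}

\begin{claim}\label{clm:asym}
For every integer $M\ge1$, we have
$\gamma_p\le p^p\bigl(e^{p/(8M^2)}+pM\,e^{-(p-1)/(2M)}\bigr)$.
\end{claim}
\begin{proof}
\textbf{The late blocks.} Let $d_k=0$ for $k<pM$ and $d_k=\Delta(k)$ for $k\ge pM$. Let $\gamma=p^pe^{p/(8M^2)}$. Then $\gamma\ge\theta_mp^p$ for all $m>M$. Applying Claim~\ref{clm:cross} to each block in turn shows that $(\gamma,d)$ is safe.

\medskip
\noindent\textbf{The early blocks.} Let $(x_k)$ be the trajectory for $\gamma=1$ and $d=0$. For $k<pM$, put $v_k:=\Delta(k)/x_{k+1}$. Consider the pair formed by $v_k$ and the sequence that equals $\Delta(k)$ at index $k$ and zero elsewhere. By homogeneity, its trajectory is $v_kx_j$ for $j\le k$ and zero at index $k+1$. It increases afterwards, so this pair is safe.

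To bound $v_k$, write $k=p(m-1)+j$ with $m\le M$ and $0\le j\le p-1$. Claim~\ref{clm:cross} and Lemma~\ref{lem:psi}(b) give
\[
x_{k+1}\ge\psi_1(x_k)\ge\min\{q^j\Delta(m-1),\Delta(m)\}\ge q^jm^{p-1}\ge e^{j/(2m)}m^{p-1}.
\]
Here we used $\Delta(m-1)\ge m^{p-1}$ and $\Delta(m)\ge(m+1)^{p-1}$. With $i:=p-1-j$, we also have
\[
\Delta(k)\le p\,(pm-i)^{p-1}\le p^pm^{p-1}e^{-i/(2m)} .
\]
Therefore $v_k\le p^pe^{-(p-1)/(2M)}$.

The sequences in these $pM+1$ safe pairs add up to $\Delta$. So the sum of their first components is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Claims~\ref{clm:two} and~\ref{clm:strict} give the bounds on $\gamma_2$ and the lower bound on $\gamma_p$. Claim~\ref{clm:asym} shows that every $\gamma_p$ is finite. For large $p$, apply it with $M=\lfloor p/(8\ln p)\rfloor$. The first term in the bracket is $1+O(\log^2p/p)$, and the second is $O(p^{-2})$.
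\end{proof}

\section{Randomized Load Balancing}\label{sec:rand}

In this section we prove Theorem~\ref{thm:rand}. Throughout, $c(k)=k^p$ for a fixed integer $p\ge2$.

\subsection{Lower Bound}

We use the standard nested instance~\cite{KVV,ANR}, with batch sizes taken from the extremal sequence for Hardy's inequality.

\begin{theorem}
On identical servers, no randomized algorithm has a competitive ratio smaller than $p^p$.
\end{theorem}
\begin{proof}
Label $n$ servers by $1,\dots,n$ in a uniformly random order, hidden from the algorithm. In phases $s=n,n-1,\dots,1$, release $m_s:=\lceil ns^{-1/p}\rceil$ jobs whose permissible servers are those labelled $1,\dots,s$. Assigning phase $s$ to the server labelled $s$ shows that
\[
\OPT\le\sum_sm_s^p=(1+o(1))\,n^p\ln n .
\]
Given everything revealed up to the end of phase $s$, each label $r\le s$ is uniformly distributed over the $s$ permissible servers. So the expected final load of the server labelled $r$ is
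\[
\sum_{s=r}^n\frac{m_s}{s}\ \ge\ n\int_r^ns^{-1-1/p}\,ds\ =\ pn\bigl(r^{-1/p}-n^{-1/p}\bigr).
\]
For $r\le n/\ln n$, this is $(1-o(1))\,pn\,r^{-1/p}$, uniformly in $r$. Applying Jensen's inequality to each of these servers gives $\E[\ALG]\ge(1-o(1))\,p^pn^p\ln n$. The same bound holds for some fixed labelling.
\end{proof}

\subsection{Upper Bound}

The cost is now $\sum_ia_iL_i^p$. Define
\[
\varphi(s):=p^2(s+\delta)^{p-1},\qquad\text{where $\delta:=\tfrac12$ if $p=2$, and $\delta:=1$ if $p\ge3$.}
\]
Server $i$ has \emph{slots} $(i,0),(i,1),\dots$. Slot $(i,j)$ has \emph{height} $h_{i,j}$, drawn independently and uniformly from $[j,j+1)$, and \emph{price} $a_i\varphi(h_{i,j})$. With probability one, all the prices are distinct.

\begin{algorithm}[H]
\caption{Cheapest-Slot Algorithm}\label{alg:slot}
\begin{algorithmic}[1]
\Procedure{Assign}{$t,S$}\Comment{Job $t$ with permissible set $S$}
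\State Among the free slots $(i,j)$ with $i\in S$, find the one of least price.
\State Assign $t$ to server $i$, and mark $(i,j)$ as used.
\EndProcedure
\end{algorithmic}
\end{algorithm}

Every server uses its slots in order, so the heights can be drawn when they are needed. For equal weights, the algorithm is \Greedy{} with a random tie-breaking rule.

Let $g(s):=\varphi(s)-\Delta(\lfloor s\rfloor)$. The analysis needs the following two properties of $\varphi$.

\begin{claim}\label{clm:phi}
We have $g\ge0$. For every real $\lambda\ge0$ and every integer $m\ge0$,
\[
m\,\varphi(\lambda)-\int_0^\lambda g(s)\,ds\le(pm)^p .
\]
\end{claim}
\begin{proof}
For $p=2$, we have $\varphi(s)=4s+2\ge\Delta(\lfloor s\rfloor)$. For $p\ge3$, we have $\Delta(\lfloor s\rfloor)\le p(s+1)^{p-1}\le\varphi(s)$. So $g\ge0$, which also settles the case $m=0$.

Let $m\ge1$, and put $n:=pm$ and $y:=\lambda+\delta$. Let $\hat c(\lambda):=\int_0^\lambda\Delta(\lfloor s\rfloor)\,ds$ be the piecewise linear interpolation of $c$. Since $\int_0^\lambda\varphi=p(y^p-\delta^p)$, the desired inequality is equivalent to
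\[
\hat c(\lambda)+p\,\delta^p\le y^p+B,\qquad\text{where }B:=n^p-y^p-p\,y^{p-1}(n-y).
\]
By convexity, $B\ge0$.

\medskip
\noindent\textbf{Case 1: $p=2$.} Here $\hat c(\lambda)\le\lambda^2+\frac14$ and $y^2=\lambda^2+\lambda+\frac14$, so it suffices that $\lambda+B\ge\frac12$. This is clear if $\lambda\ge\frac12$. Otherwise $y<1$, and $B=(n-y)^2\ge1$.

\medskip
\noindent\textbf{Case 2: $p\ge3$.} If $\lambda\ge1$, then
\[
\hat c(\lambda)\le1+\int_1^\lambda p(s+1)^{p-1}\,ds=y^p+1-2^p\le y^p-p .
\]
If $\lambda<1$, then $\hat c(\lambda)=\lambda\le y^p$. In this case $y\ge1$ and $n-y\ge1$, so the binomial theorem gives $B\ge\binom p2\ge p$.
\end{proof}

\begin{theorem}
Algorithm~\ref{alg:slot} is $p^p$-competitive.
\end{theorem}
\begin{proof}
Fix an optimal assignment. Let $T_i$ be the set of jobs that it gives to server $i$, and let $m_i:=|T_i|$. Let $u_t$ be the price of the slot that the algorithm uses for job $t$. Using slot $(i,j)$ adds $a_i\Delta(j)$ to the cost, so
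\begin{equation}\label{eq:split}
\ALG=\sum_tu_t-\sum_{(i,j)\text{ used}}a_i\,g(h_{i,j}).
\end{equation}
Let $\Lambda_i$ be the least $\lambda\ge0$ such that $u_t\le a_i\varphi(\lambda)$ for all $t\in T_i$. The first sum in \eqref{eq:split} is at most $\sum_ia_im_i\varphi(\Lambda_i)$.

To bound the second sum, fix a slot $(i,j)$. Consider a second run of the algorithm, in which this slot is deleted and all the other heights are unchanged. Let $\Lambda_i'$ be the value of $\Lambda_i$ in that run. It is independent of $h_{i,j}$. We need two facts.

First, $\Lambda_i'\ge\Lambda_i$. Indeed, at all times, every slot that is free in the second run is also free in the first. This follows by induction: if a job takes, in the first run, a slot that is free in the second, then it takes the same slot in the second. So no job pays less in the second run.

Second, if $h_{i,j}<\Lambda_i'$, then slot $(i,j)$ is used in the first run. Otherwise the two runs would coincide. Some job of $T_i$ would then pay $a_i\varphi(\Lambda_i')$ while the cheaper slot $(i,j)$ was available to it.

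Since $g\ge0$, these two facts give
\[
\E\bigl[g(h_{i,j})\,\mathbf 1[(i,j)\text{ used}]\bigr]\ \ge\ \E\int_j^{j+1}g(s)\,\mathbf 1[s<\Lambda_i']\,ds\ \ge\ \E\int_j^{j+1}g(s)\,\mathbf 1[s<\Lambda_i]\,ds .
\]
We sum over all the slots, substitute in \eqref{eq:split} and apply Claim~\ref{clm:phi}:
\[
\E[\ALG]\le\sum_ia_i\,\E\Bigl[m_i\varphi(\Lambda_i)-\int_0^{\Lambda_i}g(s)\,ds\Bigr]\le p^p\sum_ia_im_i^p=p^p\cdot\OPT .\qedhere
\]
\end{proof}

\section{Conclusion}

For unit jobs on identical servers with quadratic cost, the optimal ratio is $\gamma_2\approx4.021$ for deterministic algorithms and $4$ for randomized ones. The recurrence characterizes $\gamma_2$ exactly, but we do not know a closed form for it. We also do not know the true rate at which $\gamma_p/p^p$ tends to $1$.

Our lower bounds against arbitrary algorithms use large permissible sets, although two servers per job suffice against \Greedy{} with adversarial ties. It would be interesting to find the optimal deterministic and randomized ratios when every job has at most $d$ permissible servers.

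\end{document}
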